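# Universality of total blow-up for the porous medium equation with a source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<m$. We prove that $u_t=\Delta u^m+u^p$ has exactly one compactly supported self-similar blow-up profile in each dimension. Every nontrivial nonnegative solution whose datum vanishes at infinity converges to this profile, with no symmetry assumption. Both facts were previously known only in dimension one. For the source $|x|^\sigma u^p$ we prove uniqueness of the profile when $\sigma\le 0$. For every $\sigma>0$ we prove that each radial compactly supported solution converges to a profile. Finally, we disprove the conjecture of Iagar, Latorre and Sánchez that there is a single transition exponent $\sigma^*$.

## 1. Introduction

We study nonnegative solutions of
$$u_t=\Delta u^m+|x|^\sigma u^p,\qquad x\in\mathbb R^N,\quad 1<p<m. \tag{1}$$
We assume $N+\sigma>0$ and $L:=\sigma(m-1)+2(p-1)>0$, and set
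$$\alpha=\frac{\sigma+2}{L},\qquad \beta=\frac{m-p}{L}.$$

A *profile* is a continuous, compactly supported function $f\ge0$ on $[0,\infty)$, with $f\not\equiv0$, such that
$$U_f(x,t)=|t|^{-\alpha}f(|x||t|^\beta),\qquad t<0,$$
is a weak solution of (1). Where it is positive, $f$ solves
$$(f^m)''+\frac{N-1}{\xi}(f^m)'+\beta\xi f'-\alpha f+\xi^\sigma f^p=0. \tag{2}$$
These are the "good profiles with interface" of [ILS].

For a solution $u$ with blow-up time $T$, put
$$w(y,\tau)=(T-t)^\alpha u\big(y(T-t)^{-\beta},t\big),\qquad \tau=-\log(T-t),$$
and $\rho(\tau)=\sup\{|y|:w(y,\tau)>0\}$. The basic questions are whether $w$ converges to a profile, and whether that profile is unique.

### Previous results

**The case $\sigma=0$.** This is the total blow-up, or HS, regime of Samarskii, Galaktionov, Kurdyumov and Mikhailov [SGKM, Ch. IV]. A profile exists in every dimension, but uniqueness was proved only for $N=1$; see also the survey [DDV, §2.1]. For $N=1$ and compactly supported data, Galaktionov [G] proved convergence to the profile by intersection comparison. To my knowledge, both uniqueness and convergence to a universal profile have remained open for $N\ge2$. The different case $p=m$ was settled in all dimensions in [CPE].

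**Profiles with a weight.** Iagar, Latorre and Sánchez [ILS, Theorems 1.2–1.3, Lemmas 2.1 and 2.3] proved the following. A profile always exists, and each profile is of one of three kinds as $\xi\to0$:

- *positive*: $f(0)>0$;
- *critical*: $f^{m-1}\sim\frac{m-1}{2m(mN-N+2)}\,\xi^2$ (exactly one solution of (2) behaves this way);
- *flat*: $f\sim K\xi^{\alpha/\beta}$ for some $K>0$, with $\xi f'/f=\alpha/\beta+O(\xi^{1/\beta})$.

There are $0<\sigma_0\le\sigma_1<\infty$ such that all profiles are positive for $\sigma<\sigma_0$ and all are flat for $\sigma>\sigma_1$. Call $\sigma$ a *transition exponent* if a critical profile exists. There is at least one, $\sigma^*$. The authors conjectured that one can take $\sigma_0=\sigma_1=\sigma^*$, so that it is unique.

**Dynamics with a weight.** Let $\sigma>0$, and let $u_0\not\equiv0$ be radial, continuous and compactly supported. Ferreira, Iagar and Sánchez [FIS, Theorem 1.3, Proposition 2.1] proved
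$$0<c\le\|w(\cdot,\tau)\|_\infty\le C,\qquad \rho(\tau)\le C. \tag{3}$$
They posed three open problems. Does blow-up always occur either everywhere or only at infinity? Which of the two happens when $u_0(0)>0$? Is the blow-up asymptotically self-similar?

### New results

**Theorem A.** *Let $N\ge1$.*

1. *If $\sigma\le0$, there is exactly one profile $F$.*
2. *Let $\sigma=0$. Let $u_0\ge0$ be bounded, continuous and nontrivial, and let $T$ be its blow-up time. Suppose*
$$\limsup_{|x|\to\infty}u_0(x)<((p-1)T)^{-1/(p-1)}, \tag{4}$$
*as happens whenever $u_0$ vanishes at infinity. Then*
$$\sup_{y\in\mathbb R^N}\big|w(y,\tau)-F(|y|)\big|\to0\qquad(\tau\to\infty).$$
*If $u_0$ has compact support, then also $\rho(\tau)\to\max\operatorname{supp}F$.*

Constant data show that the strict inequality in (4) cannot be weakened to $\le$.

**Theorem B.** *Let $N\ge1$ and $\sigma>0$. Let $u_0\ge0$ be radial, continuous, compactly supported and nontrivial. Then $w(\cdot,\tau)$ converges uniformly to a profile $f$, and $\rho(\tau)\to\max\operatorname{supp}f$.*

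- *If $f$ is positive, then $(T-t)^\alpha u(x,t)\to f(0)$ for every $x$.*
- *If $f$ is flat, then $u(x,t)\le C(1+|x|)^{\alpha/\beta}$ for all $t<T$.*

*In particular, all these solutions blow up everywhere if $\sigma<\sigma_0$, and only at infinity if $\sigma>\sigma_1$.*

This solves the third problem of [FIS]. It solves the first whenever $\sigma$ is not a transition exponent, and the second for $\sigma\notin[\sigma_0,\sigma_1]$.

**Theorem C.** *Let $N\in\{2,3\}$, $m>1$ and $n\ge1$. For every $p<m$ sufficiently close to $m$ there are at least $n$ transition exponents. Hence the conjecture of [ILS] is false.*

We do not treat the Cauchy problem for $\sigma<0$, nonradial data for $\sigma>0$, or the blow-up set when the limit profile is critical.

The main idea is in Section 3. We write the logarithmic slope of a solution as a function of a scale-invariant variable. The resulting equation does not involve the blow-up time, and translates of a stationary solution are *strict* sub- and supersolutions of it. The use of slopes is inspired by the phase-plane approach to travelling fronts [FM].

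## 2. Preliminaries

Throughout,
$$a=1-\frac pm,\qquad b=1-\frac1m,\qquad \gamma=\frac{\sigma+2}{a}=\frac{m\alpha}{\beta},\qquad \kappa=N(m-1)+2,$$
so $0<a<b<1$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

We use the following standard facts for $\sigma\ge0$; see [V, SGKM, ILS2].

- Existence, uniqueness and comparison hold for bounded data, compactly supported if $\sigma>0$. Solutions are decreasing limits of the positive classical solutions obtained by lifting the data.
- Locally bounded families of solutions are locally equicontinuous [Di], and their limits are solutions.
- Where $u>0$ (and $x\ne0$, if $\sigma>0$), solutions are smooth and analytic in $x$ [F]. There, locally uniform convergence implies smooth convergence.

The pressure $v=u^{m-1}/b$ satisfies
$$v_t=(m-1)v\Delta v+|\nabla v|^2+c_0|x|^\sigma v^\nu,\qquad \nu=\frac{m+p-2}{m-1}\in(1,2),$$
with $c_0>0$. The rescalings $u_\lambda(x,t)=\lambda^\alpha u(\lambda^{-\beta}x,T+\lambda t)$ solve (1), and $u_\lambda(\cdot,-1)=w(\cdot,-\log\lambda)$.

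With $g=f^m$, equation (2) is the system
$$g'=\xi^{1-N}J-\beta\xi f,\qquad J'=\xi^{N-1}\big((\alpha+N\beta)f-\xi^\sigma f^p\big). \tag{5}$$
A profile solves (5) on $(0,\infty)$ with $J(0+)=0$.

Let $(\xi_-,\xi_+)$ be a maximal positivity interval of any solution of (5). The right side is sublinear in $(g,J)$. So at an endpoint in $(0,\infty)$ we have $g\to0$, and $J$ has a finite limit. We call the endpoint *transversal* if this limit is nonzero, and an *interface* otherwise.

**Lemma 1.** *A left endpoint $\xi_->0$ is transversal. At an interface $\eta$ we have $g'/f\to-\beta\eta$, and at most one solution has its interface at a given $\eta$. In particular, the positivity set of a profile in $(0,\infty)$ is an interval $(0,\eta)$, and $\eta$ determines the profile.*

*Proof.* Suppose $J(\xi_-)=0$. Take points $\xi\downarrow\xi_-$ with $f(\xi)=\max_{[\xi_-,\xi]}f$. There $g'\ge0$ and $|J|\le C(\xi-\xi_-)f$, which contradicts (5).

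To the left of an interface we have $J'>0$, hence $J<0$ and $g'<0$. Therefore $|J|\le C(\eta-\xi)f$, which gives the limit. Now use $f$ as the variable and put $j=J/f$. Then
$$\frac{d\xi}{df}=\frac{-mf^{m-2}}{\beta\xi-\xi^{1-N}j},\qquad j(f)=\frac1f\int_0^f\xi^{N-1}\big((\alpha+N\beta)\phi-\xi^\sigma\phi^p\big)\frac{d\xi}{d\phi}\,d\phi .$$
For two solutions with the same $\eta$, the quantity $\delta(f)=\sup_{(0,f]}(|\xi_1-\xi_2|+|j_1-j_2|)$ satisfies $\delta(f)\le Cf^{m-1}\delta(f)$. So it vanishes for small $f$. ∎

**Lemma 2.** *Let $\sigma\ge0$ and $w,\rho\le M$. Suppose $\lambda_n\to0$ and $u_{\lambda_n}\to U_f$ locally uniformly, where $f$ is a profile with interface $\eta$. Then $\rho(-\log\lambda_n)\to\eta$.*

*Proof.* The lower limit is clearly at least $\eta$. Choose $t_0<-1$ with $M|t_0|^{-\beta}<\eta$, and let $\eta+\varepsilon\le|x_0|\le M$. On $B_\varepsilon(x_0)\times[t_0,-1]$ the pressures $v_n$ vanish initially and tend to zero, uniformly in $x_0$. Their source term is at most $v_n$ for large $n$.

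Let $k>0$ solve $k'=2\kappa k^2+k$ on $[t_0,-1]$. Comparison gives $v_n\le k(t)|x-x_0|^2$ for large $n$. Hence $v_n(x_0,-1)=0$. ∎

## 3. The slope equation and uniqueness of the profile

In this section $\sigma\le0$. Let $u$ be a radial, compactly supported solution, nonincreasing in $r=|x|$, with $u(0,t)>0$. Where $r,u>0$, define
$$s=\log r,\quad h=-(\log u^m)_s,\quad q=\gamma+h,\quad \zeta=\gamma s-\log u^m,$$
$$z=e^{a\zeta}=r^{\sigma+2}u^{p-m},\qquad \mu=\frac{r^2u^{1-m}}{m}.$$
With $P(h)=h(h-N+2)$, equation (1) reads
$$\mu\zeta_t=h_s-P(h)-z.$$

Since $\zeta_s=q>0$, we may write $h=H(\zeta,t)$ with $\zeta\in\mathbb R$. We call $H$ the *slope function*. In the variables $(\zeta,t)$,
$$H_t=q^2\,\partial_\zeta(\zeta_t/q),\qquad \frac{\zeta_t}{q}=\frac1\mu\Big(H_\zeta-\frac{P+z}{q}\Big),\qquad \partial_\zeta\log\mu=\frac{2+bH}{q},$$
where $\zeta_t$ still denotes the derivative at fixed $s$. Using $aq=\sigma+2+aH$, we obtain
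$$\mu H_t=q^2H_{\zeta\zeta}-D(H)H_\zeta+(2+bH)P(H)+e^{a\zeta}\big[H_\zeta+(b-a)H-\sigma\big], \tag{6}$$
where $D(H)=q\,(P'(H)+2+bH)-P(H)$.

On the right side of (6), $\zeta$ appears explicitly only in the last term. The next lemma shows that, for a profile, the bracket in that term is positive.

**Lemma 3.** *Every profile satisfies $f(0)>0$ and $f'<0$ on $(0,\eta)$. The slope function $\Phi$ of $U_f$ is independent of $t$, and*
$$\Phi\asymp e^{a\zeta}+e^{b\zeta},\qquad \lim_{\zeta\to-\infty}\frac{\Phi'}{\Phi}=a,\qquad \lim_{\zeta\to+\infty}\frac{\Phi'}{\Phi}=b,\qquad \Phi'\ge\frac a2\,\Phi .$$

*Proof. Monotonicity.* The energy
$$\mathcal E=\frac{g'^2}{2}+\xi^\sigma\frac{g^{2-a}}{2-a}-\alpha\frac{g^{2-b}}{2-b}$$
is nonincreasing by (2). It decreases strictly near $\eta$ and vanishes at $\eta$. So $\mathcal E>0$ on $(0,\eta)$, and $\mathcal E(0+)>0$. At a critical point this forces $\xi^\sigma f^p>\alpha f$. Thus every critical point is a strict maximum.

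If $f(0)=0$, then $f$ increases near $0$, and (5) gives $0\le g'\le C\xi f$. Hence $f^{m-1}\le C\xi^2$. Since $L>0$, this gives $\mathcal E(0+)=0$, a contradiction. So $f(0)>0$.

Now (5) gives $g'=O(\xi^{1+\sigma})$, and then (2) gives $-\Delta g\sim c\,\xi^\sigma$. Here $c=f(0)^p$ if $\sigma<0$. If $\sigma=0$, then $c=f(0)^p-\alpha f(0)$, which is positive because $\mathcal E(0+)>0$. Thus $g'\sim-c\,\xi^{1+\sigma}/(N+\sigma)$. As all critical points are strict maxima, $g'<0$ on $(0,\eta)$.

*Asymptotics.* For $U_f$, both $h$ and $\zeta$ are functions of $s+\beta\log|t|$, so $\Phi$ does not depend on $t$. At $t=-1$, with $W=\beta\mu$,
$$h_s=P(h)+z-Wq,\qquad z_s=aqz,\qquad W_s=(2+bh)W. \tag{7}$$

As $\xi\to0$ we have $h\asymp\xi^{\sigma+2}\asymp e^{a\zeta}$ and $z-Wq=-\xi^2\Delta g/g\sim(N+\sigma)h$. So $h_s/h\to\sigma+2$.

As $\xi\to\eta$, Lemma 1 gives $h\sim\beta\eta^2g^{-b}\asymp e^{b\zeta}$, $W\sim(1-b)h$ and $z=o(h)$. So $h_s/h^2\to b$.

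Since $\Phi'/\Phi=h_s/(hq)$, the first three assertions about $\Phi$ follow.

*The inequality.* Put $\Gamma=h_s-\frac a2hq$. It is positive near both ends. Differentiate the first equation of (7), then use that equation to eliminate $z$. This gives
$$\Gamma_s=\Big(2h-N+3+\frac\sigma2-W\Big)\Gamma+hq\,\Theta,$$
$$\Theta=\frac a2\Big(N-1+\frac\sigma2\Big)-\Big(b-\frac a2\Big)W+\sigma\frac Wh .$$

Suppose $\Gamma<0$ on a maximal interval $(s_1,s_2)$. Then $\Theta(s_1)\le0\le\Theta(s_2)$. On this interval $W$ increases strictly, and
$$\Big(\log\frac Wh\Big)_s\ge2+bh-\frac a2q=1-\frac\sigma2+\Big(b-\frac a2\Big)h>0 .$$
Since $\sigma\le0$, $\Theta$ decreases strictly there. This is a contradiction. ∎

**Proposition 4 (rigidity).** *Let $F$ be a profile. Let $u$ be as above, defined for all $t<0$, with $u(0,t)\to\infty$ as $t\to0$. Assume that, uniformly in $t<0$,*

- *$H\asymp e^{a\zeta}+e^{b\zeta}$;*
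- *$\mu/|t|$ is bounded on bounded sets of $\zeta$.*

*Then $u=U_F$.*

*Proof.* Let $\Phi$ be the slope function of $U_F$. By Lemma 3, the relation $H(\zeta,t)=\Phi(\zeta+\ell(\zeta,t))$ defines a smooth *bounded* function $\ell$. Subtract from (6) the stationary equation for $\Phi$ at the point $\zeta+\ell$. We get
$$\frac{\mu}{q^2}\ell_t=\ell_{\zeta\zeta}+A\ell_\zeta^2+B\ell_\zeta-Q\,(e^{a\ell}-1), \tag{8}$$
where
$$A=\frac{\Phi''}{\Phi'},\qquad B=2A+\frac{e^{a\zeta}-D(\Phi)}{q^2},\qquad Q=\frac{e^{a\zeta}\,[\Phi'+(b-a)\Phi-\sigma]}{q^2\,\Phi'}>0,$$
and $\Phi,\Phi',\Phi''$ are evaluated at $\zeta+\ell$.

Solve the stationary form of (6) for $\Phi''$ and use Lemma 3. This shows that $A$ and $B$ are bounded, and gives the following, uniformly in $t$.

- As $\zeta\to+\infty$: $D/q^2\to1+b$, $A\to b$ and $B\to b-1<0$.
- As $\zeta\to-\infty$ with $\sigma=0$: $D/q^2\to(4-N)/\gamma$, $A\to2/\gamma$ and $B\to N/\gamma>0$.
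- As $\zeta\to-\infty$ with $\sigma<0$: $Q$ stays bounded away from zero.

Put $\chi=\sqrt{1+\zeta^2}$. It follows that, for some $c>0$, at every point
$$Q\ge c\qquad\text{or}\qquad\chi''+B\chi'\le-c. \tag{9}$$

Suppose $\pm\ell(\zeta_0,t_0)=2\delta>0$ for one choice of sign. For small $\varepsilon,\varepsilon'>0$, the function
$$\pm\ell-\varepsilon\chi-\varepsilon'\log(t/t_0)$$
attains its maximum over $t\le t_0$. At the maximum point,
$$\pm\ell\ge\delta,\quad|\zeta|\le C/\varepsilon,\quad\pm\ell_\zeta=\varepsilon\chi',\quad\pm\ell_{\zeta\zeta}\le\varepsilon\chi'',\quad\pm\ell_t\ge-\varepsilon'/|t|.$$
So (8) and the bound on $\mu/|t|$ give
$$-C_\varepsilon\varepsilon'\le\varepsilon(\chi''+B\chi')+C\varepsilon^2-(1-e^{-a\delta})Q .$$
By (9), the right side is at most $-c\varepsilon/2$ when $\varepsilon$ is small. Letting $\varepsilon'\to0$ gives a contradiction. Hence $H=\Phi$.

For each $t$, the function $\zeta(\cdot,t)$ therefore solves the autonomous equation $\zeta_s=\gamma+\Phi(\zeta)$. So $u(\cdot,t)=U_F(\cdot,\theta(t))$ for some $\theta(t)<0$. Since $\partial_tU_F>0$ where $U_F>0$, the function $\theta$ is smooth, and (1) gives $\theta'=1$. Blow-up at $t=0$ forces $\theta(t)=t$. ∎

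**Proof of Theorem A(1).** Existence is known. If $f$ and $F$ are profiles, then $U_f$ satisfies the hypotheses of Proposition 4. The first holds by Lemma 3. The second holds because $\mu/|t|$ is a continuous function of $\zeta$ alone. So $f=F$. ∎

## 4. Convergence without symmetry

In this section $\sigma=0$.

**Theorem 5 (Liouville theorem).** *Let $u$ solve (1) on $\mathbb R^N\times(-\infty,0)$. Suppose that, for some $M$,*
$$M^{-1}\le|t|^\alpha\|u(t)\|_\infty\le M,\qquad \operatorname{supp}u(t)\subset\{|x|\le M|t|^{-\beta}\}.$$
*Then $u=U_F$.*

*Proof.* The hypotheses are invariant under $u\mapsto\lambda^\alpha u(\lambda^{-\beta}x,\lambda t)$. All constants below depend only on $M,N,m,p$.

*Step 1: symmetry.* We use Aleksandrov's reflection. Let $|x|>|y|$. The closed half-space of points at least as close to $x$ as to $y$ does not contain the origin. So $u$ vanishes on it at very negative times. Comparison with the reflected solution gives $u(x,t)\le u(y,t)$.

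Thus $u$ is radial, and $\omega:=-v_r\ge0$. By equicontinuity there is $\delta>0$ with $v\ge c$ on $B_\delta\times[-2,-1]$.

*Step 2: $\omega\le Cr$.* This is the Aronson–Bénilan argument [AB]. Modify $c_0v^\nu$ above $\sup_{-3\le t\le-1}\|v(t)\|_\infty$ to a convex function $\phi$ with $0\le\phi'\le\Lambda$. For smooth positive approximations on $[-3,-1]$, the function $\Pi=\Delta v$ satisfies
$$\Pi_t\ge(m-1)v\Delta\Pi+2m\nabla v\cdot\nabla\Pi+(m-1)\Pi^2+\phi'(v)\Pi .$$
Comparison gives $(m-1)\Pi\ge-\Lambda-1/(t+3)$. Pass to the limit and integrate over balls. We obtain $\omega\le Cr$ in $\{v>0\}$ for $-2\le t\le-1$.

*Step 3: $\omega\ge cr$.* Let $\mathcal P=\partial_t-(m-1)v\Delta+(m+1)\omega\,\partial_r$. Where $r,v>0$,
$$\mathcal P\omega=-(m-1)(N-1)\Big(\frac{v\omega}{r^2}+\frac{\omega^2}{r}\Big)+c_0\nu v^{\nu-1}\omega,\qquad \mathcal P\log v=-\frac{\omega^2}{v}+c_0v^{\nu-1}.$$
Choose $t_0<-2$ with $R_0:=M|t_0|^{-\beta}\le\delta/4$. Put
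$$k(t)=\frac{1}{1+\kappa(t-t_0)},\qquad \Psi=k(t)(r-R_0),\qquad \chi=\log\frac{C_1}{v}+C_1(t-t_0).$$
For large $C_1$ we have $\chi\ge0$ and $\mathcal P\chi>0$ when $t_0\le t\le-1$. At points where $\omega<\Psi$ we also have $\omega<kr$. Since $\kappa=m+1+(m-1)(N-1)$, at such points
$$\mathcal P\omega\ge-(m-1)(N-1)\Big(\frac{vk}{r}+k\Psi\Big)\ge\mathcal P\Psi .$$

Consider $Z=\omega-\Psi+\varepsilon\chi$ on the bounded set $\{v>0,\ t_0\le t\le-1\}$. It is nonnegative for $r\le R_0$, and hence at $t=t_0$. It tends to $+\infty$ as $v\to0$. At a negative minimum we would have both $\mathcal PZ\le0$ and $\mathcal PZ>0$. So $Z\ge0$, and letting $\varepsilon\to0$ gives $\omega\ge\Psi$. Thus $\omega\ge cr$ in $\{v>0,\ r\ge\delta/2\}$ for $-2\le t\le-1$.

Near the origin, $\Omega=\omega/r$ is smooth, satisfies $0\le\Omega\le C$, and solves
$$\Omega_t=(m-1)v\Big(\Omega_{rr}+\frac{N+1}{r}\Omega_r\Big)-(m+1)\omega\Omega_r+(c_0\nu v^{\nu-1}-\kappa\Omega)\Omega .$$
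In the ball of radius $\delta$ in $\mathbb R^{N+2}$, this equation is uniformly parabolic with bounded coefficients. Harnack's inequality gives $\Omega(r,-1)\ge c\,\Omega(\delta/2,-3/2)\ge c'$ for $r\le\delta/2$.

*Step 4: conclusion.* At $t=-1$ we now have
$$h=\frac{r\omega}{bv}\asymp\frac{r^2}{v}\asymp\mu .$$
For $r\le\delta$, both $r^2/v$ and $e^{a\zeta}+e^{b\zeta}$ are comparable to $r^2$. For $\delta\le r\le M$, both are comparable to $1/v$. By scaling,
$$H\asymp\mu/|t|\asymp e^{a\zeta}+e^{b\zeta}\qquad\text{for all }t<0.$$
Proposition 4 applies. ∎

**Proof of Theorem A(2).** As $t\to-\infty$, both the height and the support of $U_F(\cdot,t)$ shrink to zero. Comparison with a translate of $U_F$ shows that $T<\infty$.

*The rate.* Comparison with the equation $u'=u^p$ gives $\|u(t)\|_\infty\ge((p-1)(T-t))^{-\alpha}$.

For the upper bound, let $t$ be close to $T$ and put $A=\sup_{t'\le t}\|u(t')\|_\infty$. Choose $x_0$ and $t_0\le t$ with $u(x_0,t_0)\ge A/2$. The solution
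$$\tilde u(y,s)=A^{-1}u\big(x_0+A^{(m-p)/2}y,\ t_0+A^{1-p}s\big)$$
is at most $1$ for $-1\le s\le0$, and $\tilde u(0,0)\ge1/2$. By equicontinuity, $\tilde u(\cdot,0)\ge1/4$ on a ball of fixed radius. Hence $\tilde u(\cdot,0)\ge U_F(\cdot,-S_0)$ for a fixed $S_0$. So $T-t\le S_0A^{1-p}$, that is,
$$\|u(t)\|_\infty\le C(T-t)^{-\alpha}.$$

*Localization.* Since $\alpha(m-1)=1+2\beta$, we have $v\le M(t):=C(T-t)^{-1-2\beta}$. Thus $v$ solves the pressure equation with source $c_0\min(v,M(t))^\nu$. Put $k(t)=(T-t)^{-1-\beta}$. Then $k\ge c$ and $M^\nu=Ck^2$.

By (4), for small $\varepsilon>0$ the equation $E'=(1+\varepsilon)c_0E^\nu$ has a solution bounded on $[0,T]$ with $E(0)>\limsup_{|x|\to\infty}v(x,0)$. For a unit vector $\mathbf e$, set
$$\bar v=E(t)+k(t)\,S(R(t)-x\cdot\mathbf e),\qquad S(y)=\log(1+e^y).$$
Each of $S''$, $SS''$ and $S'^2$ is at most $S'$. Therefore
$$(m-1)\bar v\Delta\bar v+|\nabla\bar v|^2\le Ck^2S'.$$
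Moreover $S'\ge1/2$ on $[0,\infty)$, and $S\le\min(1,2S')$ on $(-\infty,0]$. As $1<\nu<2$,
$$\min(\bar v,M)^\nu\le(1+\varepsilon)E^\nu+C\min(kS,M)^\nu\le(1+\varepsilon)E^\nu+Ck^2S' .$$

Since $\bar v_t\ge E'+kR'S'$, the function $\bar v$ is a supersolution when $R'=C_2k$ with $C_2$ large. If $R(0)$ is large, then $\bar v\ge v$ at $t=0$ for every $\mathbf e$. Hence
$$v\le E+k\log2=o(M(t))\quad\text{for }|x|\ge R(t),\qquad R(t)\le C(T-t)^{-\beta}.$$
So $w\to0$ uniformly outside a fixed ball.

*Passage to the limit.* Every sequence $\lambda_n\to0$ has a subsequence along which $u_{\lambda_n}$ converges, uniformly in $x$ and locally uniformly in $t<0$. The limit satisfies the hypotheses of Theorem 5, so it equals $U_F$. This proves $w\to F$.

If $u_0$ has compact support, use instead $\bar v=k(t)(R(t)-x\cdot\mathbf e)_+$. This is a supersolution when $R'=C_2k$, because the source is at most $Ck^2$. So $\rho$ is bounded, and Lemma 2 gives its limit. ∎

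## 5. Radial solutions with $\sigma>0$: proof of Theorem B

We use zero counting in the spirit of Matano [M]. The rescaled solution satisfies
$$w_\tau=\Delta w^m+\beta\xi w_\xi-\alpha w+\xi^\sigma w^p,\qquad \xi=|y|.$$
By (3), its orbit is precompact in the uniform norm, and zero is not a limit point.

For $\lambda\ge1$, the function $\lambda^{1/(m-1)}u(x,\lambda t)$ is a supersolution of (1), because $p<m$. Hence $t^{1/(m-1)}u$ is nondecreasing in $t$. In particular, positivity persists, and $u(x,T-)\in[0,\infty]$ exists.

Let $\operatorname{supp}u_0\subset B_{R_0}$. If $u(r,t)=0$ with $r\ge R_0$, then $u$ vanishes at radius $r$ at all earlier times. By comparison it also vanishes beyond that radius. Therefore
$$\partial\{\xi:w(\xi,\tau)>0\}\subset[0,R_0e^{-\beta\tau}]\cup\{\rho(\tau)\}. \tag{10}$$

On an interval $[t_1,t_2]\subset(0,T)$, let $u^\varepsilon$ solve (1) in a large ball, with initial value $\max(u(t_1),\varepsilon)$ and boundary value $\varepsilon$. Then $u^\varepsilon\ge\varepsilon$, and $u^\varepsilon\downarrow u$ uniformly. Let $w^\varepsilon$ be its rescaling.

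We use the Sturm theorem in the following form [A]. Take a solution of a linear one-dimensional uniformly parabolic equation with smooth coefficients, which does not vanish on the lateral boundary. Its number of sign changes is nonincreasing. After the initial time, its number of zeros is finite and nonincreasing, and it drops across each time at which there is a multiple zero.

### Step 1: generic solutions of (2)

Let $\rho_\infty=\limsup_{\tau\to\infty}\rho(\tau)>0$. Call a positive solution of (2) on its maximal interval $(\xi_-,\xi_+)$ *generic* if $\xi_\pm\ne\rho_\infty$ and, in case $\xi_-=0$:

- $f(0+)=\infty$, if $N\ge2$;
- $f(0)>0$ and $f'(0)\ne0$, if $N=1$.

*Claim. For each $\xi_0>0$, almost every datum $(g,J)(\xi_0)$ with $g>0$ gives a generic solution.*

Restrict to a bounded set of data. By (5), $X=|J|+\xi^{N-1}g$ satisfies $-X'\le C(1+X)$ for $\xi\le\xi_0$, so it is bounded. If $\xi_-=0$, it follows that $J(0+)$ exists and $\xi^{N-1}g'\to J(0+)$. For $N\ge2$, a nonzero limit forces $g\to\infty$.

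Suppose $J(0+)=0$. A bound $g\le C\xi^{-j}$ with $1\le j\le N-1$ gives $|J|\le C\xi^{N-j}$ and $|g'|\le C\xi^{1-j}$, hence $g\le C\xi^{1-j}$. Iterating, we get $g\le C$ and $|J|\le C\xi^N$.

Now consider the set of data with any one of these properties:

- $\xi_-=0$ and $J(0+)=0$;
- $N=1$, $\xi_-=0$ and $g(0)=0$;
- $\rho_\infty$ is a transversal endpoint.

As $\xi$ tends to the endpoint in question, the flow of (5) maps this set into a rectangle whose area tends to zero. The Jacobian of the flow is
$$\exp\Big(-\frac\beta m\int_{\xi_0}^{\xi}s\,g(s)^{-b}\,ds\Big).$$
It is at least $1$ for $\xi<\xi_0$. At a transversal right endpoint it has a positive limit, because $b<1$. So each of these sets has measure zero. By Lemma 1, at most one solution has an interface at $\rho_\infty$. This proves the claim.

### Step 2: every limit is stationary

Suppose $w(\cdot,\tau_n+\cdot)\to\bar w$ locally uniformly, with $\tau_n\to\infty$. Assume $\bar w>0$ and $\bar w_\tau\ne0$ at some $(\xi_0,\tau_0)$ with $\xi_0>0$.

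For nearby $(\xi,\tau)$, take the solution of (2) tangent to $\bar w(\cdot,\tau)$ at $\xi$. Let $\mathcal T(\xi,\tau)$ be its data $(g,g')$ at $\xi_0$. At $(\xi_0,\tau_0)$,
$$\partial_\xi\mathcal T=(0,\bar w_\tau),\qquad \partial_\tau\mathcal T=\big((\bar w^m)_\tau,\,(\bar w^m)_{\xi\tau}\big).$$
So $\mathcal T$ is a local diffeomorphism. The images of all maps sufficiently $C^1$-close to $\mathcal T$ contain a fixed open set. Choose a generic $f$ with data in this set. Put $I=(\xi_-,\min(\xi_+,1+\sup\rho))$.

By (10), there is a time $\tau_*$ at which no positive endpoint of $I$ lies on $\partial\{w(\cdot,\tau_*)>0\}$. The zeros of $w(\cdot,\tau_*)-f$ then do not accumulate at the ends of $I$. By analyticity they are finite in number.

Start $w^\varepsilon$ at time $\tau_*$. Since $f$ is monotone near each endpoint where it vanishes, lifting adds at most two sign changes. So for all small $\varepsilon$, the difference $d=w^\varepsilon-f$ initially has at most $Z_0$ sign changes, with $Z_0$ fixed.

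On a bounded time interval and for small $\varepsilon$, $d$ has a fixed nonzero sign near each end of $I$. The only exception is the end $\xi_-=0$ when $N=1$. There $d_\xi$ has a fixed nonzero sign on some interval $[0,\delta]$. In that case, count the zeros to the right of a point $\xi'\in(0,\delta]$, and add one if $d\,d_\xi\ge0$ at $\xi'$. This count does not depend on $\xi'$. Locally in time we may choose $\xi'$ with $d(\xi')\neq0$, so the Sturm theorem applies to it.

In all cases, $d$ has a multiple zero at no more than $Z_0+1$ times. Now take $Z_0+2$ large, widely separated times $\tau_n$, and then take $\varepsilon$ small. By the choice of $f$, the function $w^\varepsilon$ is tangent to $f$ near each point $(\xi_0,\tau_n+\tau_0)$. This is a contradiction.

Hence $\bar w$ is stationary. The $\omega$-limit set $\mathcal O$ of $w$ is therefore a compact connected set of profiles.

### Step 3: a flat profile is determined by $K$

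Let two flat profiles have the same $K$, and put $\phi=\log(g_1/g_2)$. Then $\phi,\phi_s\to0$ as $s\to-\infty$. System (7) is a rewriting of (2) for every $\sigma$. For flat profiles $W\asymp e^{-s/\beta}$, while $h$, $z$ and $Wq$ are bounded near $s=-\infty$. Subtracting the two equations gives
$$\phi_{ss}+(W_1+O(1))\phi_s=O(|\phi|).$$
Integration from $-\infty$ gives $|\phi_s(s)|\le Ce^{s/\beta}\sup_{s'\le s}|\phi(s')|$. A second integration shows that $\phi=0$ near $-\infty$. So the profiles coincide.

### Step 4: the limit is unique

Suppose not. Then $\mathcal O$ is uncountable. By Lemma 1, there are interfaces $\eta_-<\eta_+$ of members of $\mathcal O$ such that uncountably many $f\in\mathcal O$ have interface $\eta\in(\eta_-,\eta_+)$. By Lemma 2, $\liminf\rho\le\eta_-$ and $\limsup\rho\ge\eta_+$.

For such an $f$, let $V(x,t)=U_f(x,t-T)$. The outermost sign of $u-V$ is negative when $\rho<\eta$ and positive when $\rho>\eta$. So it changes infinitely often as $t\to T$.

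We now choose $f$, a radius $r_1$, and a late time $t_1$ at which $\rho<\eta$.

- If $u(0,t)>0$ for some $t$, take $r_1=0$. A value $f(0)>0$ determines $f$, so we can arrange $0<u(0,t_1)\ne V(0,t_1)$.
- Otherwise all members of $\mathcal O$ vanish at $0$, and all but at most one are flat. By Step 3, choose a flat $f$ with $K\ne u(1,T-)$, and take $r_1=1$. Since $V(1,t)\to K$, we have $u\ne V$ on $\{r=1\}\times[t_1,T)$ if $t_1$ is late enough.

In both cases, analyticity shows that $u-V$ has finitely many sign changes on $[r_1,\infty)$ at time $t_1$.

From then on, the alternating sequence of signs of $u-V$ at a later time is a subsequence of the one at an earlier time. To see this, lift both solutions. By the maximum principle, every nodal domain of $u^\varepsilon-V^\varepsilon$ reaches the earlier time. Disjoint nodal domains in the $(r,t)$-plane keep their order, and lifting creates no new signs. Now let $\varepsilon\to0$.

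Each change of the outermost sign therefore shortens the sequence. This can happen only finitely often, which is a contradiction. So $w$ converges to a single profile $f$, and Lemma 2 gives the limit of $\rho$.

### Step 5: the blow-up set

The assertion for positive $f$ follows from uniform convergence. Let $f$ be flat, and put $k=\alpha/\beta$. Then $mk-2=\sigma+pk=k+1/\beta$. With $\varrho=(|x|^2+r_0^2)^{1/2}$, define
$$\bar u=3K\varrho^k\big(2-\Lambda(T-t)\varrho^{1/\beta}\big)\quad\text{on}\quad \mathcal D=\{\Lambda(T-t)\varrho^{1/\beta}\le1,\ t_1\le t<T\}.$$
On $\mathcal D$,
$$\bar u_t=3K\Lambda\varrho^{k+1/\beta},\qquad \Delta\bar u^m+|x|^\sigma\bar u^p\le C\varrho^{k+1/\beta},$$
with $C$ independent of $\Lambda$ and $r_0$.

Fix $\Lambda$ so large that $\bar u$ is a supersolution and $f\le2K\xi^k$ for $\xi\le\xi_1:=\Lambda^{-\beta}$. Choose $t_1$ so that $|w-f|\le K(\xi_1/2)^k$ from then on, and put $r_0=\frac12\xi_1(T-t_1)^{-\beta}$.

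On the parabolic boundary of $\mathcal D$ we have $\varrho(T-t)^\beta\ge\xi_1/2$, and hence $u\le3K\varrho^k\le\bar u$. So $u\le6K\varrho^k$ in $\mathcal D$. Outside $\mathcal D$, (3) gives $u\le C\varrho^k$. ∎

## 6. Many transition exponents: proof of Theorem C

We perturb from $p=m$, where $a=\beta=0$. For $p=m$, the exponent
$$\sigma_c=\frac{2(m-1)(N-1)}{3m+1}$$
and the special role of $N=2,3$ were found by Iagar and Sánchez [IS].

For $1<p\le m$, write (2) as
$$h_s=P(h)+z-\mu(m\alpha+\beta h),\qquad z_s=(\sigma+2+ah)z,\qquad \mu_s=(2+bh)\mu .$$
At the equilibrium $(h,z,\mu)=(-2/b,\,0,\,2\kappa/(m-1))$, one eigenvalue is $L/(m-1)>0$. The remaining $2\times2$ block has negative trace and positive determinant. The unstable orbit with $z>0$ is the solution of (2) with critical behaviour at $0$. On compact subsets of its positivity interval, this solution thus depends continuously on $(p,\sigma)$ in $C^2$, up to $p=m$. By (5), a transversal zero persists under perturbation.

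We must find many $\sigma$ for which this solution ends at an interface. Put
$$k=\frac{\sigma m}{p-1},\qquad \theta=1+\frac{kb}{2},\qquad G=\big((p-1)\xi^\sigma f^{p-1}\big)^{m/(p-1)}.$$
With $y$ a suitable constant multiple of $\xi^\theta$, equation (2) becomes
$$G''+\frac dyG'+\frac c{y^2}G+G^{1-a}-G^{1-b}+\frac{m-p}{2}\,y\,(G^{1/m})'=0, \tag{11}$$
where
$$d=\frac{N-2-2k+\theta}{\theta},\qquad c=\frac{k(k-N+2)}{\theta^2}.$$
Let $(0,y_+)$ be the positivity interval of $G$.

In Steps 1–3 we take $p=m$. Then $d=0$ at $\sigma=\sigma_c$, and $d<0$ for $\sigma>\sigma_c$. At $\sigma_c$ we have $c=1/4$ if $N=2$, and $c=4m(m-1)/(5m-1)^2\in(0,1/4)$ if $N=3$. Define
$$V(G)=\frac{G^2}{2}-\frac{G^{2-b}}{2-b},\qquad E=\frac{G'^2}{2}+\frac{cG^2}{2y^2}+V(G).$$
Then
$$E'=-\frac dyG'^2-\frac{c}{y^3}G^2. \tag{12}$$
Near $0$ we have $G\asymp y^{2/b}$ and $yG'/G\to2/b$, so $E(0+)=0$. The minimum of $V$ is $V(1)=-D_0$, where $D_0=b/(2(2-b))$. Also, $V(G)\le0$ exactly when $G\le G_*:=(1-b/2)^{-1/b}$, and $G_*\le2$.

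### Step 1: the energy stays above the bottom of the well

Let $\sigma=\sigma_c$. By (12), $E<0$. So $y_+=\infty$, $G<G_*$, and $|(G^{b/2})'|\le\frac b2G_*^{b/2}$. Hence $G\le G_*\min(1,(by/2)^{2/b})$, and
$$-E(\infty)=c\int_0^\infty\frac{G^2}{y^3}\,dy\le\frac{cG_*^2\,b^2}{4(2-b)}<\frac{D_0}{2}.$$

Fix $\delta\in(0,1)$ with $V<-\frac78D_0$ on $[1-\delta,1+\delta]$. Fix $y_0\ge1$ such that
$$G'(y_0)\ne0,\qquad 2y_0^{-2}\le D_0/8,\qquad (1+y_0^{-2})(1-\delta/2)^b<1. \tag{13}$$
Choose $\bar\sigma>\sigma_c$ so that, for all $\sigma\in[\sigma_c,\bar\sigma]$,
$$0<c<1,\quad -1\le d\le0,\quad y_+>y_0,\quad G'(y_0)\ne0,\quad E(y_0)>-D_0/2 .$$

Where $E\le0$ we have $E'\ge-4y^{-3}$. So $E\ge-\frac58D_0$ on $[y_0,y_+)$, and no critical point there has $|G-1|\le\delta$. By (11) and (13), each critical point beyond $y_0$ is of one of two kinds:

- a nondegenerate maximum with $G>1+\delta$;
- a nondegenerate minimum with $G<1-\delta$ and $E<0$.

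Let $n(\sigma)$ be the number of minima in $(y_0,y_+)$. It is finite when $y_+<\infty$.

### Step 2: $n(\sigma_c)=\infty$, and $y_+<\infty$ for $\sigma\in(\sigma_c,\bar\sigma]$

There is a fixed $\varepsilon_0\in(0,1)$ such that
$$G>\varepsilon_0\ \text{ somewhere in each interval }[\bar y-1,\bar y+1]\subset[y_0,y_+). \tag{14}$$
Otherwise $G''+\frac dyG'\ge\frac12G^{1-b}$ on that interval. For small $\varepsilon_0$, the function $\varepsilon_0|y-\bar y|^{2/b}$ satisfies the reverse inequality. Comparison would then give $G(\bar y)=0$.

Suppose $y_+=\infty$. Then $G$ cannot tend uniformly to a constant along intervals $[y_i,y_i+2]$ with $y_i\to\infty$. Indeed, by (11) the convergence would be in $C^1$, and the constant would be $0$ or $1$. The first is excluded by (14), the second by $E\ge-\frac58D_0$.

Sturm comparison also excludes $G\to\infty$. So $G$ is not eventually monotone, and $n=\infty$. This applies to $\sigma_c$.

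Next, (12) gives $E'\ge-C(1+E)y^{-3}$. Since $E<0$ at infinitely many minima, $E$ and $G$ are bounded. If $d<0$, (12) then gives $\int^\infty G'^2y^{-1}dy<\infty$. This produces intervals of the kind just excluded. So $y_+<\infty$ when $d<0$.

### Step 3: transversal zeros after exactly $j$ minima

*Claim. For each $j>n(\bar\sigma)$ there is $\sigma_j'\in(\sigma_c,\bar\sigma)$ such that $n\ge j$ on $[\sigma_c,\sigma_j']$, $n(\sigma_j')=j$, and the zero $y_+(\sigma_j')$ is transversal.*

For $d<0$ put $A=2d/(4-b)<0$ and $e=(2-b)A\geq-1$. Define the Pohozaev function
$$\mathcal Q=y^{e}\Big[E+\frac AyGG'+\frac A2\Big(1+\frac{bA}{2}\Big)\frac{G^2}{y^2}\Big].$$
Differentiation gives, for a constant $c'$ depending continuously on $\sigma$,
$$\mathcal Q'=y^{e-1}G^2\Big(\frac{b|A|}{2}+\frac{c'}{y^2}\Big). \tag{15}$$
We have $\mathcal Q(0+)=0$. Also $\mathcal Q<0$ at every minimum beyond $y_0$, and $\mathcal Q=0$ at an interface.

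The set $\{n\ge j\}$ is open and contains $\sigma_c$. Let $s_j\in(\sigma_c,\bar\sigma]$ be the first point outside it, and put $i=n(s_j)<j$. At $s_j$ the zero is an interface, since a transversal zero would make $n$ locally constant. Thus $\mathcal Q$ vanishes at both $0$ and $y_+$. The bracket in (15) must therefore change sign before $y_+$, and it is positive and increasing afterwards.

Take $y_1<y_+(s_j)$ close to $y_+(s_j)$, and then $\sigma<s_j$ close to $s_j$. The solution has exactly $i$ minima in $(y_0,y_1)$, and $G'(y_1)<0$. At $y_1$, the quantities $G$, $|G'|$ and $|\mathcal Q|$ are as small as we wish.

Since $n(\sigma)>i$, the solution descends to a positive minimum and then rises above $1$. By (14), it reaches $\varepsilon_0$ at a first point $y_2\in(y_1,y_1+2]$. Its derivative is uniformly bounded on $[y_1,y_2]$. So by (15), $\mathcal Q$ gains at least a fixed positive amount on this interval.

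Hence $\mathcal Q>0$ on $[y_2,y_+]$. There is no further minimum, and the zero is transversal. Thus $n(\sigma)=i+1$, which forces $i+1=j$. Take $\sigma_j'=\sigma$. This proves the claim.

### Step 4: passage to $p<m$

Fix $j>n(\bar\sigma)$, and let $\Sigma=[\sigma_c,\sigma_j']$. For $p=m$ and $\sigma\in\Sigma$, the $j$-th minimum is followed by a maximum. The solution then descends through the level $1-\delta/2$ with $G'<0$.

By compactness and nondegeneracy, the same holds for all $\sigma\in\Sigma$ when $p<m$ is close to $m$. The crossing point depends continuously on $\sigma$. By (11) and (13), for such $p$ any critical point with $y\geq y_0$ and $0<G\le1-\delta/2$ is a nondegenerate minimum.

Let $\Sigma_1$ be the set of $\sigma\in\Sigma$ for which this descent ends at a positive minimum. Let $\Sigma_2$ be the set for which it ends at a transversal zero. These sets are disjoint and relatively open. For $p$ close to $m$ we have $\sigma_c\in\Sigma_1$ and $\sigma_j'\in\Sigma_2$. So some $\sigma_j^*\in\Sigma$ lies in neither.

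The descent cannot continue forever. If it did, then for large $\xi$ and some $\delta'>0$,
$$\xi f'\le-\frac{\sigma}{p-1}f,\qquad \xi^\sigma f^{p-1}\le\frac{1-\delta'}{p-1}.$$
Since $\alpha+\beta\sigma/(p-1)=1/(p-1)$, equation (2) would give $g''\ge\frac{\delta'}{p-1}g^{1-b}$, with $g>0$ and $g\to0$. The barrier used for (14) rules this out.

So at $\sigma_j^*$ the descent ends at an interface, and $\sigma_j^*$ is a transition exponent. The corresponding $G$ has exactly $j$ minima beyond $y_0$, so different values of $j$ give different exponents. Any finite number of values of $j$ can be treated at once when $p$ is close enough to $m$. ∎
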